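# A short proof of the Gu–Xu identifiability theorem for the Q-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Xu characterized the Q-matrices for which the DINA model is strictly identifiable when the Q-matrix is unknown. We give a short, self-contained proof of both directions. For each attribute, one weighting of the responses leaves only two latent classes. The parameters of every item requiring that attribute are then the roots of a quadratic. Necessity follows from a moment formula for independent attributes. The sufficiency proof needs only $K+1$ of the $2^K$ class proportions to be positive.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$. A *DINA model* [7] with $J$ items and $K$ attributes is a tuple $M=(Q,g,c,p)$ of the following kind.

- $Q$ is a binary $J\times K$ matrix. We view row $j$ as the set $q_j\subseteq[K]$ of attributes that item $j$ *requires*, and column $h$ as the set $N_h=\{j:h\in q_j\}$.
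- The item parameters satisfy $0\le g_j<c_j\le1$. Here $g_j$ is the guessing probability and $1-c_j$ is the slipping probability.
- $p$ is the law of a latent *profile* $A\subseteq[K]$.

Given $A=a$, the observed responses $R_1,\dots,R_J$ are independent Bernoulli variables with means
$$
\theta_j(a)=\begin{cases}c_j&\text{if }q_j\subseteq a,\\ g_j&\text{otherwise.}\end{cases}
$$
If $q_j=\varnothing$, then $g_j$ plays no role and is not a parameter. In that case we set $g_j=-1$, so that $g_j<c_j$ always holds.

A *relabelling* of $M$ permutes the attributes simultaneously in $Q$ and $p$. Call $Q$ *jointly strictly identifiable* if the following holds among models with $K$ attributes in which every profile has positive probability: whenever $M$ has matrix $Q$, every model with the same response law is a relabelling of $M$. The competing model may have any matrix.

As in [5], we assume that the true matrix $Q$ has no zero row. Section 5 removes this assumption.

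**Theorem 1** (Gu and Xu [5, Theorem 1]). *The matrix $Q$ is jointly strictly identifiable if and only if the following three conditions hold.*

- **(A)** *After reordering the items, $Q=\begin{pmatrix}I_K\\ Q^\star\end{pmatrix}$.*
- **(B)** *The columns of $Q^\star$ are distinct.*
- **(C)** *Every column of $Q$ contains at least three ones.*

We prove sufficiency in a stronger form.

**Theorem 2.** *Let $M=(Q,g,c,p)$ satisfy (A)–(C), and suppose that*
$$
p([K])>0\quad\text{and}\quad p([K]\setminus\{h\})>0\ \text{ for all }h\in[K].\tag{1}
$$
*Let $\bar M=(\bar Q,\bar g,\bar c,\bar p)$ be any DINA model with $\bar K\le K$ attributes and the same response law. Zero rows in $\bar Q$ and zero entries in $\bar p$ are allowed. Then $\bar K=K$ and $\bar M$ is a relabelling of $M$.*

## 2. Previous work and what is new

Liu, Xu and Ying [9] studied identifiability of $Q$ with known guessing parameters. Chen, Liu, Xu and Ying [2] and Xu and Shang [11] allowed unknown item parameters, under conditions that include two copies of $I_K$. For *known* $Q$, Xu and Zhang [12] showed that (A) and (C) are necessary, and Gu and Xu [4] showed that (A)–(C) are necessary and sufficient. Theorem 1, for unknown $Q$, is due to Gu and Xu [5].

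The proof in [5] is the simplest earlier proof of Theorem 1 that I know. Its arXiv version uses five steps, an auxiliary lemma, two inductions and nine families of test products to identify $Q$ and some of the item parameters. It then invokes the main theorem of [4], both for the remaining parameters and for all of necessity. That theorem in turn invokes [12].

Two later papers change the scope. Gu and Xu [6] extend the result to attribute hierarchies. Lin and Xu [8] characterize identifiability of $Q$ in noiseless Boolean models, and give sufficient conditions for identifying $Q$ and the DINA item parameters without (A). I have not compared the present argument with the supplementary proofs of those two papers.

**What is new.**

1. The sufficiency proof uses one weight per attribute and one determinant identity. The identity first matches the attributes of the two models, and then identifies *all* item parameters in a single induction. The matrix $Q$ and the law $p$ are read off at the end.
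2. The necessity of (B) and of (C) comes from one formula, by rescaling at most two of its factors.
3. No identifiability result is quoted. In particular, the known-$Q$ theorem of [4] is a consequence of the proof.
4. Full support of $p$ is weakened to (1), and competitors with fewer attributes are excluded. None of the $K+1$ inequalities in (1) can be dropped.

**Borrowed ideas.** Taking moments of shifted responses is the transformed $T$-matrix method of [10, 12]. Ordering the columns of $Q^\star$ to force a triangular block in $\bar Q$ is the idea of Step 1 in [5]. Finding item probabilities as roots of a determinant goes back to the latent structure analysis of Lazarsfeld and Anderson [1]. The role of independent attributes in non-identifiability is discussed in [3, 5].

## 3. Sufficiency

### A determinant identity

Let $i,j,m$ be distinct items, and let $W$ be a function of the responses to the other items. For real $t$, put $V=W\cdot(R_i-t)$ and
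$$
D(t)=\mathbb E[V]\,\mathbb E[VR_jR_m]-\mathbb E[VR_j]\,\mathbb E[VR_m].
$$
For fixed $W$, this polynomial depends only on the response law. In any DINA model, writing $\omega(a)=p(a)\,\mathbb E[W\mid A=a]$, we have
$$
D(t)=\sum_{\{a,b\}}\omega(a)\omega(b)\,
\bigl(\theta_i(a)-t\bigr)\bigl(\theta_i(b)-t\bigr)
\bigl(\theta_j(a)-\theta_j(b)\bigr)\bigl(\theta_m(a)-\theta_m(b)\bigr).\tag{2}
$$
The sum is over unordered pairs of distinct profiles. Indeed, by conditional independence, (2) is the elementary identity
$$
\Bigl(\sum_a v_a\Bigr)\Bigl(\sum_a v_ax_ay_a\Bigr)-\Bigl(\sum_a v_ax_a\Bigr)\Bigl(\sum_a v_ay_a\Bigr)
=\sum_{\{a,b\}}v_av_b(x_a-x_b)(y_a-y_b)
$$
with $v_a=\omega(a)(\theta_i(a)-t)$, $x_a=\theta_j(a)$ and $y_a=\theta_m(a)$.

### Proof of Theorem 2

Bars denote quantities computed in $\bar M$. Number the attributes of $M$ so that $|N_1|\le\dots\le|N_K|$. By (A), number the items so that $q_h=\{h\}$ for $h\in[K]$.

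If $h<\ell\le K$, then column $\ell$ of $Q^\star$ has at least as many ones as column $h$, and by (B) it differs from column $h$. Hence
$$
\text{for }h<\ell\le K,\text{ some item }n>K\text{ requires }\ell\text{ but not }h.\tag{3}
$$
Computing $\mathbb E R_\ell$ in each model, and using $p([K]\setminus\{\ell\})>0$, also gives
$$
\bar g_\ell\le\mathbb E R_\ell<c_\ell\qquad(\ell\in[K]).\tag{4}
$$

**The weights.** For $h\in[K]$, define
$$
W_h=\prod_{\ell<h}(R_\ell-g_\ell)\prod_{h<\ell\le K}(R_\ell-\bar g_\ell)\prod_{n>K,\ h\notin q_n}(R_n-g_n).
$$
There is one factor for each item outside $N_h$. In either model, the conditional mean of $W_h$ is the product of the conditional means of its factors.

Take $W=W_h$ and compute $\omega(a)$ in $M$.

- If $a$ lacks an attribute $\ell<h$, a factor in the first product has conditional mean zero.
- If $a$ lacks an attribute $\ell>h$, a factor in the third product has conditional mean zero, by (3).
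- Otherwise $a$ is $[K]$ or $[K]\setminus\{h\}$. Then $\theta_n(a)=c_n$ for all $n\notin N_h$. Every factor has positive conditional mean, by (4) and $g_n<c_n$.

By (1), $\omega$ is therefore positive on these two profiles and zero elsewhere. So for any three distinct items $i,j,m\in N_h$, formula (2) reduces to
$$
D(t)=\gamma\,(t-g_i)(t-c_i)\quad\text{with }\gamma>0.\tag{5}
$$
By (C), every item of $N_h$ belongs to such a triple. We now compute the same polynomial in $\bar M$.

**Step 1: matching the attributes.** Take $W=W_h$ and a triple in $N_h$ with $j=h$. Since $D$ is not the zero polynomial, some term of (2) for $\bar M$ is nonzero. Thus there are profiles $a,b\subseteq[\bar K]$ with $\bar\omega(a)\bar\omega(b)\ne0$ and $\bar\theta_h(a)\ne\bar\theta_h(b)$. One of them, say $a$, does not contain $\bar q_h$. Choose $\sigma(h)\in\bar q_h\setminus a$.

For $h<\ell\le K$ we have $\bar q_\ell\subseteq a$, since otherwise the factor $R_\ell-\bar g_\ell$ would give $\bar\omega(a)=0$. Hence $\sigma(h)\notin\bar q_\ell$, whereas $\sigma(\ell)\in\bar q_\ell$. So $\sigma:[K]\to[\bar K]$ is injective, and $\bar K=K$. Relabel $\bar M$ so that $\sigma$ is the identity. This leaves the weights unchanged and gives
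$$
\ell\in\bar q_\ell\qquad(\ell\in[K]).\tag{6}
$$

**Step 2: the item parameters.** We show by induction on $h$ that $(\bar g_i,\bar c_i)=(g_i,c_i)$ for all $i\in N_h$.

Since $\ell\in N_\ell$, the induction hypothesis gives $g_\ell=\bar g_\ell$ for all $\ell<h$. (This is vacuous when $h=1$.) So $W_h$ contains the factor $R_\ell-\bar g_\ell$ for *every* $\ell\in[K]\setminus\{h\}$. By (6), $\bar\omega$ also vanishes outside the two profiles $[K]$ and $[K]\setminus\{h\}$.

Given $i\in N_h$, choose two other items $j,m\in N_h$. Formula (2) for $\bar M$ becomes
$$
D(t)=\bar\gamma\,\bigl(t-\bar\theta_i([K]\setminus\{h\})\bigr)(t-\bar c_i)
$$
for a constant $\bar\gamma$. By (5), this is a quadratic with two distinct roots $g_i<c_i$. Hence $\bar\theta_i([K]\setminus\{h\})\ne\bar c_i$, so its roots are $\bar g_i<\bar c_i$. This completes the induction.

Every item lies in some $N_h$, so $\bar g=g$ and $\bar c=c$.

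**Step 3: reading off $Q$ and $p$.** Let $F(a)=\{j:q_j\not\subseteq a\}$. For every $S\subseteq[J]$,
$$
\mathbb E\prod_{j\in S}\frac{R_j-g_j}{c_j-g_j}=\mathbb P\bigl(F(A)\cap S=\varnothing\bigr).
$$
By inclusion–exclusion, these numbers determine the law of $F(A)$. The same formula holds in $\bar M$, so by Step 2 the random sets $F(A)$ and $\bar F(\bar A)$ have the same law.

The value $F([K]\setminus\{h\})=N_h$ has positive probability. Hence $\bar F(a)=N_h$ for some profile $a$. For $\ell\in[K]\setminus\{h\}$, item $\ell$ is not in $N_h$, so (6) gives $\ell\in\bar q_\ell\subseteq a$. Also $a\ne[K]$, because $N_h\ne\varnothing$. Therefore $a=[K]\setminus\{h\}$, and
$$
\bar N_h=\bar F(a)=N_h.
$$
This holds for all $h$, so $\bar Q=Q$. Finally, (A) gives $A=[K]\setminus F(A)$, and likewise in $\bar M$. Hence $\bar p=p$. ∎

## 4. Necessity

Suppose that one of (A)–(C) fails. We construct infinitely many models with matrix $Q$, positive $p$ and the same response law. This suffices, because a model has at most $K!$ relabellings.

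**Failure of (A).** For some $k$, no row equals $\{k\}$. Then $\theta_j(\varnothing)=\theta_j(\{k\})$ for every $j$. Moving mass between these two profiles leaves the response law unchanged.

**Failure of (B) or (C).** We may now assume (A), with $q_k=\{k\}$ for $k\le K$. Take independent attributes, with $\pi_k=\mathbb P(k\in A)$. Put $\mu_k=\mathbb E R_k$ for $k\le K$ and $d_j=c_j-g_j$ for $j>K$.

Let $S\subseteq[K]$, $T\subseteq[J]\setminus[K]$ and $U=\bigcup_{j\in T}q_j$. The conditional mean of $\prod_{j\in T}(R_j-g_j)$ is $\mathbf 1\{U\subseteq A\}\prod_{j\in T}d_j$. By independence,
$$
\mathbb E\Bigl[\prod_{k\in S}R_k\prod_{j\in T}(R_j-g_j)\Bigr]
=\Bigl(\prod_{j\in T}d_j\prod_{k\in U}\pi_k\Bigr)\prod_{k\in S\cap U}c_k\prod_{k\in S\setminus U}\mu_k.\tag{7}
$$
The products on the left span all functions on $\{0,1\}^J$. So for fixed $(g_j)_{j>K}$, these moments determine the response law.

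Start from $\pi_k=1/2$, $g_j=1/4$ and $c_j=3/4$ for all $k$ and $j$. Hold fixed $c_k$ and $\mu_k$ for $k\le K$, and $g_j$ for $j>K$. Any sufficiently small change in the $\pi_k$ and $d_j$ is then realized by a valid model with positive $p$, by setting
$$
g_k=\frac{\mu_k-c_k\pi_k}{1-\pi_k}\quad(k\le K),\qquad c_j=g_j+d_j\quad(j>K).
$$
It remains to vary $\pi$ while preserving the factor in parentheses on the right of (7), for every $T$. Let $\lambda$ be close to $1$.

- *If (B) fails*, two columns $k\ne\ell$ of $Q^\star$ are equal. Then $U$ contains both $k$ and $\ell$, or neither. Replace $(\pi_k,\pi_\ell)$ by $(\lambda\pi_k,\pi_\ell/\lambda)$.
- *If (C) fails*, some attribute $k$ is required by at most one item $j>K$. If there is such an item, then $k\in U$ exactly when $j\in T$, and we replace $(\pi_k,d_j)$ by $(\lambda\pi_k,d_j/\lambda)$. If there is none, then $k$ never lies in $U$, and we replace $\pi_k$ by $\lambda\pi_k$.

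In each case, different values of $\lambda$ give different $p$ and the same response law. Together with Theorem 2, this proves Theorem 1. ∎

## 5. Two complements

**Zero rows.** Both theorems remain true when $Q$ has zero rows. Such rows affect neither (A)–(C) nor the constructions of Section 4.

For sufficiency, apply Theorem 2 to the items with $q_j\ne\varnothing$. After relabelling, $\bar p=p$ and the two models agree on those items. If $q_j=\varnothing$, then $R_j$ is independent of the other responses. But if some $h$ belonged to $\bar q_j$, computing in $\bar M$ would give
$$
\operatorname{Cov}(R_h,R_j)=(c_h-g_h)(\bar c_j-\bar g_j)\,\mathbb P(\bar q_j\subseteq A)\,\mathbb P(h\notin A)>0.
$$
So $\bar q_j=\varnothing$ and $\bar c_j=\mathbb E R_j=c_j$.

**Sharpness of (1).** Append a row $q_j=[K]$ to any matrix satisfying (A)–(C). The conditions still hold. If $p([K])=0$, then $c_j$ does not affect the response law. If $p([K]\setminus\{h\})=0$, then replacing $q_j$ by $[K]\setminus\{h\}$ does not affect the response law. Neither change is a relabelling. So none of the inequalities in (1) can be omitted from Theorem 2.
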